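\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ci}{ci}

\begin{document}

\title[Embeddings of $C(K)$ spaces]{On Plebanek's theorem\\ and embeddings of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plebanek showed that an isomorphism between $C(K)$ and $C(L)$ forces $K$ to have a $\pi$-base of sets whose closures are continuous images of compact subspaces of $L$. We give a short elementary proof, which works for all isomorphic embeddings of $C(K)$ into $C(L)$. It follows, in ZFC, that $C(2^{\omega_1})$ does not embed into $C(L)$ for any Corson compact space $L$.
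\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be compact spaces and let $T:C(K)\to C(L)$ be an isomorphic embedding. If the distortion $\|T\|\,\|T^{-1}\|$ is less than $2$, then some compact subspace of $L$ maps continuously onto $K$. This is a theorem of Jarosz \cite{Ja84}; the isometric case is due to Holszty\'nski \cite{Ho66}. If in addition $T$ is onto, then $K$ and $L$ are homeomorphic, by the results of Amir \cite{Am65} and Cambern \cite{Ca67}.

Both conclusions fail for large distortion. Plebanek discovered that the first one survives in a local form.

\begin{theorem}[{\cite[Theorem 6.1]{Pl15}}]\label{in:1}
If the Banach spaces $C(K)$ and $C(L)$ are isomorphic, then the nonempty open sets $V\sub K$ for which $\ol{V}$ is a continuous image of a compact subspace of $L$ form a $\pi$-base of $K$.
\end{theorem}

He obtained the same conclusion for positive embeddings in \cite[Corollary 4.5]{Pl13}. The purpose of this note is to prove Theorem \ref{in:1} in about a page, using only the Riesz representation theorem, Urysohn's lemma and compactness. The argument needs neither surjectivity nor positivity. We are not aware of an earlier proof for arbitrary embeddings.

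As in \cite{Pl13,Pl15}, we work with the measures $\nu_y=T^*\delta_y$ and send $y\in L$ to a point of $K$ at which $\nu_y$ is locally concentrated. In \cite{Pl15} this point is a large atom of $\nu_y$. Atoms of signed measures can cancel in the limit, and sections 3--5 of that paper deal with this. They show that large atoms exist, use the measures $(T^{-1})^*\delta_x$ to find a compact set on which $\|\nu_y\|$ has small oscillation, and analyse finite-valued maps on that set.

We look instead at the mass lying \emph{off} a point, that is, at $|\nu_y|(W\sm\{x\})$ with $W$ open. This quantity is lower semicontinuous in $(y,x)$ for every operator $T$, so none of those steps is needed. The proof ends by estimating $T$ on a sum of nested Urysohn functions. That device is known from the study of Cantor--Bendixson derivatives: see Rondo\v{s} and Somaglia \cite[Lemma 2.2 and Proposition 2.4]{RS22}, who trace their method to Gordon \cite{Go70} and to Bessaga and Pe\l czy\'nski \cite{BP60}.

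Section 2 fixes the notation and section 3 contains the only lemma. In section 4 we prove the theorem and extend its corollaries to embeddings. One of them answers the question on $C(2^{\omega_1})$ raised at the end of section 3 of \cite{Pl15}.

\section{Preliminaries}

Compact spaces are assumed to be Hausdorff. A family of nonempty open subsets of $K$ is a \emph{$\pi$-base} if each nonempty open subset of $K$ contains one of its members. Following \cite{Pl13}, we denote by $\ci(L)$ the class of compact spaces that are continuous images of compact subspaces of $L$. A closed subspace of a member of $\ci(L)$ is again in $\ci(L)$: restrict the map to its preimage.

Throughout, $T:C(K)\to C(L)$ is an isomorphic embedding, scaled so that
\[\|g\|\le\|Tg\|\le M\|g\|\qquad\mbox{for all } g\in C(K).\]
For $y\in L$ let $\nu_y$ be the signed Radon measure on $K$ representing the functional $g\mapsto Tg(y)$. Its variation $|\nu_y|$ satisfies $|\nu_y|(K)\le M$, and
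\begin{equation}\label{pr:1}
|Tg(y)|\le|\nu_y|(B)\quad\mbox{if $\|g\|\le 1$ and $g$ vanishes off a Borel set $B$.}
\end{equation}
Write $\supp g$ for the closure of $\{g\neq 0\}$. By regularity and Urysohn's lemma, the variation of an open set $W\sub K$ is given by the usual formula
\begin{equation}\label{pr:2}
|\nu_y|(W)=\sup\{|Tg(y)|: g\in C(K),\ \|g\|\le 1,\ \supp g\sub W\}.
\end{equation}

\section{Continuous images}

\begin{lemma}\label{ci:1}
Let $W\sub K$ be open and let $F\sub L$ be a compact set such that $|\nu_y|(W)\ge 1/2$ for all $y\in F$. Then there is a compact set $A\sub K$ such that $A\in\ci(L)$ and every $x\in K\sm A$ has an open neighbourhood $H$ with
\[|\nu_y|(W\sm H)>1/5\qquad\mbox{for all } y\in F.\]
\end{lemma}

\begin{proof}
Let $A$ be the projection to $K$ of the set
\[G=\{(y,x)\in F\times K: |\nu_y|(W\sm\{x\})\le 1/5\}.\]

Consider a pair $(y,x)\in (F\times K)\sm G$. By \eqref{pr:2} there is $g\in C(K)$ with $\|g\|\le 1$, $\supp g\sub W\sm\{x\}$ and $|Tg(y)|>1/5$. The sets $N=\{z\in F:|Tg(z)|>1/5\}$ and $H=K\sm\supp g$ are open neighbourhoods of $y$ in $F$ and of $x$ in $K$, and \eqref{pr:1} gives
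\begin{equation}\label{ci:2}
|\nu_z|(W\sm H)>1/5\qquad\mbox{for all } z\in N.
\end{equation}
In particular $N\times H$ is disjoint from $G$. Hence $G$ is compact.

The projection $G\to F$ is injective. Indeed, if $(y,x),(y,x')\in G$ and $x\neq x'$, then $W\sm\{x\}$ and $W\sm\{x'\}$ cover $W$, so $|\nu_y|(W)\le 2/5<1/2$, which is impossible. Thus $G$ is homeomorphic to a compact subspace of $L$, and $A\in\ci(L)$.

Finally, if $x\notin A$ then every $y\in F$ yields a pair $N,H$ as in \eqref{ci:2}. Finitely many of the sets $N$ cover $F$, and the intersection of the corresponding sets $H$ is the required neighbourhood of $x$.
\end{proof}

\section{Results}

The following statement contains Theorem \ref{in:1}.

\begin{theorem}\label{re:1}
Let $K$ and $L$ be compact spaces. If $C(K)$ embeds isomorphically into $C(L)$, then every nonempty open set $U\sub K$ contains a nonempty open set $V$ such that $\ol{V}$ is a continuous image of a compact subspace of $L$.
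\end{theorem}

\begin{proof}
Suppose that this fails for $U$. Then no compact set $A\sub K$ from $\ci(L)$ contains a nonempty open subset of $U$. We define inductively nonempty open sets $U=W_1\supseteq W_2\supseteq\ldots$ and continuous functions $f_k:K\to[0,1]$ such that $f_k=1$ on $W_{k+1}$ and
\begin{equation}\label{re:2}
|Tf_k(y)|\le \frac12+5M\,|\nu_y|(W_k\sm W_{k+1})\qquad\mbox{for all } y\in L.
\end{equation}

Given $W_k$, choose a continuous $f_k:K\to [0,1]$ that vanishes off $W_k$ and equals $1$ on a nonempty open set $V_k\sub W_k$. By \eqref{pr:1}, Lemma \ref{ci:1} applies to $W=W_k$ and
\[F=\{y\in L:|Tf_k(y)|\ge 1/2\}.\]
The resulting set $A$ does not contain $V_k$. Pick $x\in V_k\sm A$, take its neighbourhood $H$ from the lemma, and put $W_{k+1}=V_k\cap H$. For $y\notin F$ the inequality \eqref{re:2} is trivial. For $y\in F$ it holds because $|Tf_k(y)|\le M$ and $|\nu_y|(W_k\sm W_{k+1})\ge|\nu_y|(W_k\sm H)>1/5$.

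Now $f=f_1+\ldots+f_n$ equals $n$ on the nonempty set $W_{n+1}$. The sets $W_k\sm W_{k+1}$ are pairwise disjoint and $|\nu_y|(K)\le M$, so summing \eqref{re:2} over $k\le n$ we get
\[n\le\|f\|\le\|Tf\|\le\frac n2+5M^2.\]
This is false for $n>10M^2$.
\end{proof}

The next two corollaries were obtained for isomorphisms in \cite[section 6]{Pl15} and for positive embeddings in \cite[section 4]{Pl13}. They follow from Theorem \ref{re:1} by the arguments given there, which we recall.

\begin{corollary}\label{re:3}
Let $\kappa$ be a cardinal and $L$ a compact space. Then $C([0,1]^\kappa)$ embeds isomorphically into $C(L)$ if and only if $[0,1]^\kappa$ is a continuous image of $L$.
\end{corollary}

\begin{proof}
Assume that there is an embedding. The set $V$ provided by Theorem \ref{re:1} contains a product of nondegenerate closed intervals, so $[0,1]^\kappa\in\ci(L)$. A continuous map of a compact subspace of $L$ onto the cube extends to $L$, by Tietze's theorem applied to each coordinate. Conversely, composition with a continuous surjection is an isometric embedding.
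\end{proof}

A compact space is \emph{Corson compact} if it is homeomorphic to a set of countably supported points of some $\mathbb R^\Gamma$. We use the standard facts that closed subspaces, finite disjoint sums and continuous images of Corson compacta are Corson compact, and that separable Corson compacta are metrizable; see \cite{AMN,Ka00}. A space is \emph{homogeneous} if its homeomorphisms act transitively on it.

\begin{corollary}\label{re:4}
Suppose that $C(K)$ embeds isomorphically into $C(L)$, where $L$ is Corson compact. Then the nonempty open sets with Corson compact closure form a $\pi$-base of $K$. If $K$ is homogeneous, then it is Corson compact.
\end{corollary}

\begin{proof}
All members of $\ci(L)$ are Corson compact, so Theorem \ref{re:1} gives the first claim. If $K$ is homogeneous, finitely many homeomorphic copies of one such open set cover $K$. The disjoint sum of their closures is Corson compact and maps onto $K$.
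\end{proof}

The Cantor cube $2^{\omega_1}$ is homogeneous, separable and not metrizable, so Corollary \ref{re:4} yields the following.

\begin{corollary}\label{re:5}
There is no Corson compact space $L$ such that $C(2^{\omega_1})$ embeds isomorphically into $C(L)$.
\end{corollary}

This was known under Martin's axiom with the negation of the continuum hypothesis \cite{AMN}, and under $2^{\omega_1}>\mathfrak c$ \cite[section 3]{Pl15}. The proof above needs no additional axioms.

\end{document}
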